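# Ultraviolet finiteness and the area law in the interacting continuous multi-scale entanglement renormalization ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco-Rubio and Vidal [JHEP 12 (2017) 129] found, largely numerically, that the Gaussian cMERA for free massless fields in 1+1 and 2+1 dimensions has UV finite two-point functions and entanglement entropy. We prove this in every dimension and extend it to non-Gaussian entanglers at arbitrary coupling. We allow any smooth polynomial entangler for fermions, and a quadratic entangler plus smooth bounded interactions for bosons. All normal-ordered correlation functions are smooth. The entropy obeys an area law, or a logarithmic bound in one spatial dimension, and we obtain its exact leading behaviour for small regions. For fermions the upper bound holds for Rényi entropies of every positive order, and we prove a matching area lower bound. For bosons, a polynomial entangler with no large-field cutoff can produce an infinite two-point function.

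## 1 Introduction

The multi-scale entanglement renormalization ansatz (MERA) [1] builds a lattice state with a quantum circuit whose layers act at successively shorter distances. The entropy of a region is bounded by counting, layer by layer, the bonds that cross its boundary [2]. The count gives an area law in $d\geq2$ spatial dimensions and a logarithm in $d=1$. It holds for any choice of tensors, so it applies equally to free and interacting systems.

The continuous MERA (cMERA) of Haegeman, Osborne, Verschelde and Verstraete [3] replaces the layers by an evolution in scale, generated by an *entangler* smeared over a length $1/\Lambda$. There are now no bonds to count. Every region contains infinitely many modes, and even the finiteness of its entropy is in question. Ref. [3] gave a heuristic argument for an area law, based on the conjecture that a lattice bound on entanglement rates remains true in the continuum. Franco-Rubio and Vidal [4] then examined the Gaussian cMERA for massless bosons and fermions in $d=1,2$. They found bounded two-point functions, apart from contact terms, and entropies that converge numerically as a sampling grid is refined. They suggested that the same should be true of non-Gaussian cMERA states.

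Non-Gaussian entanglers have since been constructed perturbatively [5] and from nonlinear canonical transformations [6]. The entropy calculations of Refs. [7, 8] insert a two-point function into a free-field formula, and state the non-Gaussian extension as a conjecture or hypothesis. Rigorous bounds on entanglement growth are available for lattice dynamics [9–11]. They do not directly cover the cMERA, which involves infinitely many modes per cell, infinitely many scales and, for bosons, unbounded generators. To our knowledge, neither the area law argued for in [3] nor the non-Gaussian extension suggested in [4] has been proved.

In this paper we prove both for broad classes of entanglers. As an example, take the entangler of the 2+1 dimensional Dirac cMERA and add a smeared four-fermion term of any strength. Consider the resulting infinite-volume state at any circuit depth, or any limit of such states, and exclude the trivial case of the initial product state. All its normal-ordered correlators are smooth and bounded. For a disc of radius $R\geq1/\Lambda$, its Rényi entropies satisfy
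$$c\,\Lambda R\;\le\;S_\alpha\;\le\;C_\alpha\,\Lambda R,\qquad 0<\alpha\le1,\tag{1.1}$$
with $c>0$. For a small disc of area $v$, the von Neumann entropy is
$$S=n\,v\log\frac1{\Lambda^2v}+O(\Lambda^2v),\tag{1.2}$$
where $n$ is the density of excitations above the product state. Even in the Gaussian case, the numerics of [4] did not reach the regime of (1.1).

Section 2 sets up the cMERA and its regulators. Section 3 treats bosons and Section 4 treats fermions, in each case starting with correlations and continuing with entropy. Section 5 discusses the scope of the results. The appendices prove the supporting lemmas and the short-distance formula.

## 2 cMERA preliminaries

### 2.1 cMERA

We consider $N$ species of bosons or fermions and set $\Lambda=1$. For $f,g\in L^2(\mathbb R^d,\mathbb C^N)$ we write
$$[a(g),a^\dagger(f)\}=\langle g,f\rangle,\qquad \Phi(f)=a(f)+a^\dagger(f).$$
The product state $\Omega$ is the Fock vacuum. In the notation of [4], $a=(\phi+i\pi)/\sqrt2$ for a scalar, and $a_1=\psi_1$, $a_2=\psi_2^\dagger$ for a Dirac spinor.

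The cMERA of depth $T$ is
$$\Psi=\mathcal P\exp\Big(-i\int_{-T}^0du\,\big(L+K(u)\big)\Big)\Omega ,$$
where $K$ is the entangler and $L$ generates unitary dilations, with $L\Omega=0$. We pass to the interaction picture with respect to $L$ and put $s=-u$. Then $\Psi=\Psi_0$, where
$$\partial_s\Psi_s=iK_s\Psi_s,\qquad \Psi_T=\Omega,\qquad K_s=\int d^dx\,e^{-ds}\,k_{s,x}.\tag{2.1}$$
The density $k_{s,x}$ is built from fields smeared with the functions
$$f_{s,x}(y)=e^{-ds/2}f\big(e^{-s}(y-x)\big),\qquad f\text{ Schwartz}.$$
Its couplings may be any bounded continuous functions of $(s,x)$. Constant couplings give the scale-invariant, translation-invariant ansatz.

### 2.2 Regulators and limits

A *regulated circuit* has $T<\infty$, and its density is multiplied by a continuous, compactly supported function $0\le\chi(x)\le1$. Both regulators are infrared ones.

By a *cMERA state* we mean the output of a regulated circuit, or a limit of such outputs in which the reduced density matrix $\rho_A$ converges in trace norm for every bounded region $A$. Appendix A shows that, under the hypotheses below, every sequence of regulated circuits has such a limit point. It also shows that our upper bounds pass to the limit. We therefore prove them for regulated circuits.

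Constants denoted by $C$ may depend on $d$, $N$, the entangler and the displayed indices. Unless stated otherwise, they do not depend on $T$, $\chi$, $s$ or $A$.

### 2.3 Test functions and regions

Given an integer $r\ge0$ and a number $0<\theta\le1$, we measure test functions $g\in L^1\cap L^2$ by
$$\|g\|_{-r}=\sup\big\{|\langle g,F\rangle|:\ \theta^{|\beta|}\|\partial^\beta F\|_\infty\le1\text{ for all }|\beta|\le r\big\}\le\|g\|_1 .$$
Different values of $\theta$ give equivalent norms. For $s\ge0$,
$$\sup_x|\langle g,f_{s,x}\rangle|\le e^{-ds/2}\|g\|_{-r}\max_{|\beta|\le r}\theta^{|\beta|}\|\partial^\beta f\|_\infty,\tag{2.2}$$
$$\int d^dx\,e^{-ds}|\langle g,f_{s,x}\rangle|\le e^{-ds/2}\|g\|_{-r}\max_{|\beta|\le r}\theta^{|\beta|}\|\partial^\beta f\|_1.\tag{2.3}$$
To obtain (2.3), test $g$ against $F=\int d^dx\,e^{-ds}z(x)f_{s,x}$ with $|z|\le1$.

A region $A$ is any bounded measurable set, and $R$ denotes its diameter. We write $S(A)$ for the von Neumann entropy of $\rho_A$ and $S_\alpha(A)=(1-\alpha)^{-1}\log\operatorname{Tr}\rho_A^\alpha$. Let $\mathrm{cov}_A(\ell)$ be the least number of balls of radius $\ell$ that cover $\partial A$. The analogue of the MERA bond count is
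$$\mathcal N(A)=1+\sum_{m\ge0,\ 2^m\le R}\mathrm{cov}_A(2^m).$$
For balls, cubes, or dilations of a fixed Lipschitz domain, $\mathrm{cov}_A(\ell)\le C(R/\ell)^{d-1}$ when $\ell\le R$. Hence, for $R\geq2$,
$$\mathcal N(A)\le C\log R\quad(d=1),\qquad \mathcal N(A)\le CR^{d-1}\quad(d\ge2).\tag{2.4}$$
Summing over the balls of a cover also gives
$$\int d^dx\,e^{-ds}\big(1+e^{-s}\operatorname{dist}(x,\partial A)\big)^{-d-1}\le C\,\mathrm{cov}_A(e^s).\tag{2.5}$$

## 3 Interacting bosonic cMERA

### 3.1 Bosonic framework

We take
$$k_{s,x}=\sum_jc_j(s,x)\,a^\dagger(f^j_{s,x})\,a^{\#_j}(\tilde f^j_{s,x})+\int d\nu(f)\,c_f(s,x)\,e^{i\Phi(f_{s,x})}+\text{h.c.}\tag{3.1}$$
The sum is finite, $a^{\#_j}$ is $a$ or $a^\dagger$, and $|c_j|\le\bar c_j$, $|c_f|\le1$. The measure $\nu$ is a finite measure on Schwartz space under which every Schwartz seminorm has finite moments of all orders.

By Fourier transformation, (3.1) includes every Weyl-ordered Schwartz function of finitely many smeared fields and momenta. In particular it includes any polynomial with a smooth large-field cutoff. It also includes sine-Gordon terms. The size of $\nu$ is unrestricted.

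The quadratic part enters our hypothesis through
$$\kappa=2\sum_j\bar c_j\,\|f^j\|_1\|\tilde f^j\|_1 .$$
We assume $\kappa<d/2$. If $\kappa\ge d/2$, Theorems 1–3 still hold at each fixed depth, with constants that depend on $T$.

For a regulated circuit, the quadratic part has a Hilbert–Schmidt kernel. It generates a Bogoliubov evolution that is bounded on the domain of every power of the number operator $\hat n$. Weyl operators are bounded on the same domains, with norms polynomial in $\|f\|_2$. The Dyson series in the Weyl terms therefore defines a unitary propagator $U(s,t)$ that is bounded on all these domains, and $\Psi_s$ is continuously differentiable in each of them.

**The Gaussian cMERA.** The Klein–Gordon entangler of [4] has density $\frac i4a^\dagger(f)^2+\text{h.c.}$, where $f$ is the Gaussian with $\int f(y)e^{-iky}d^dy=e^{-k^2/2\sigma_0}$ and $\sigma_0$ is a constant. Thus $\kappa=1/2$. Removing $\chi$ gives
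$$\langle\phi\phi\rangle(k)=\tfrac12\exp\int_0^Tds\,e^{-k^2e^{2s}/\sigma_0},$$
which increases to the covariance of [4] as $T\to\infty$. So that state is covered for all $d\ge2$. In $d=1$ it is infrared divergent, and we use the depth as its regulator.

The threshold $d/2$ is sharp. Multiplying this entangler by $2\kappa$ gives $\langle\phi\phi\rangle(k)\sim|k|^{-2\kappa}$ at infinite depth, which is not integrable at $k=0$ when $\kappa\ge d/2$.

### 3.2 Correlation functions

The basic estimate says that the state at scale $s$ contains a bounded number of excitations per cell of side $e^s$.

**Theorem 1.** *For all $n,r\ge0$ and $0\le s\le T$,*
$$\|a(g_1)\cdots a(g_n)\Psi_s\|\le C_{n,r}\,e^{-nds/2}\prod_{i=1}^n\|g_i\|_{-r}.\tag{3.2}$$
*In every cMERA state, each correlator $\langle a^\dagger(x_1)\cdots a^\dagger(x_m)\,a(y_1)\cdots a(y_n)\rangle$ is a smooth function, bounded together with all its derivatives, including at coincident points.*

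*Proof.* Choose $\theta$ so small that $\theta^{|\beta|}\|\partial^\beta f\|_1\le\|f\|_1$ for $|\beta|\le r$ and for each of the finitely many functions $f^j,\tilde f^j$. Put $a_i=a(g_i)$ and
$$b_n(s)=e^{nds/2}\sup_{\|g_i\|_{-r}\le1}\|a_1\cdots a_n\Psi_s\|,\qquad b_0=1.$$
For $I\subset\{1,\dots,n\}$, let $D_t(I)$ be the nested commutator of the $a_i$, $i\in I$, with $K_t$. We commute the annihilators to the right through $K_t$. Since $a_i\Omega=0$, Duhamel's formula gives
$$a_1\cdots a_n\Psi_s=-i\int_s^Tdt\;U(s,t)\sum_{I\ne\emptyset}D_t(I)\prod_{i\notin I}a_i\,\Psi_t.\tag{3.3}$$

Each commutator with $a_i$ produces an overlap $\langle g_i,f_{t,x}\rangle$. We integrate one overlap over $x$ with (2.3) and bound the others with (2.2). The Weyl part of $D_t(I)$ then has norm at most $C_{|I|}e^{-|I|dt/2}$. The quadratic part obeys the same bound for $|I|=2$, where it is a number, and it vanishes for $|I|>2$. For $|I|=1$ it is linear in the fields.

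In particular, $D_t(I)$ maps the domain of $\hat n^{q+1}$ boundedly into that of $\hat n^q$, uniformly in the $g_i$. Induction on $n$ in (3.3), for all $q$ at once, shows that $b_n$ is bounded on $[0,T]$ by a regulator-dependent constant.

It remains to estimate the linear terms uniformly. Let $\Xi=\prod_{i\notin I}a_i\Psi_t$ with $|I|=1$. We use $\|a^\dagger(f)\Xi\|\le\|a(f)\Xi\|+\|f\|_2\|\Xi\|$ and $\|f_{t,x}\|_{-r}\le e^{dt/2}\|f\|_1$ to get
$$\|a^\#(f_{t,x})\Xi\|\le e^{-(n-1)dt/2}\big(\|f\|_1b_n(t)+\|f\|_2b_{n-1}(t)\big).$$
Each $j$ in (3.1) contributes two linear terms, one with an overlap against $f^j$ and one against $\tilde f^j$. By (2.3) and the choice of $\theta$, together they contribute at most $e^{-ndt/2}(\kappa b_n+Cb_{n-1})$. Hence
$$b_n(s)\le\int_s^Tdt\,e^{-nd(t-s)/2}\Big[n\kappa\,b_n(t)+\sum_{m=1}^n\binom nmC_m\,b_{n-m}(t)\Big].$$
Grönwall's inequality turns this into
$$b_n(s)\le\int_s^Tdt\,e^{-n(d/2-\kappa)(t-s)}\sum_{m=1}^n\binom nmC_m\,b_{n-m}(t).\tag{3.4}$$
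Since $\kappa<d/2$, induction on $n$ proves (3.2).

Finally, $\|\partial^\beta g\|_{-r}\le\theta^{-|\beta|}\|g\|_1$ for $|\beta|\le r$. By (3.2) at $s=0$ and the Cauchy–Schwarz inequality, every distributional derivative of a normal-ordered correlator is a bounded multilinear form on $L^1$. It therefore has an $L^\infty$ kernel, which proves the last statement. ∎

By Wick's reordering formula, the only singularities of any equal-time correlator are the contact terms dictated by the commutation relations.

### 3.3 Entanglement entropy

A smeared field splits across a sharp boundary as $\Phi(f)=\Phi(1_Af)+\Phi(1_{A^c}f)$. Every term of (3.1) is therefore a short sum of product operators. The entangling rate of a product operator is controlled by second moments, and Theorem 1 bounds these at every scale.

**Theorem 2.** *Every cMERA state with entangler (3.1) satisfies $S(A)\le C\,\mathcal N(A)$ for every region $A$. In particular, the entropy is finite and obeys the scaling (2.4).*

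*Proof.* Define
$$\Delta_s(X)^2=\inf_{z\in\mathbb C}\big(\|(X-z)\Psi_s\|^2+\|(X-z)^\dagger\Psi_s\|^2\big).$$
By Lemma 8 in Appendix B, a term $X\otimes Y+\text{h.c.}$ of $K_s$ contributes at most $2\Delta_s(X)\Delta_s(Y)$ to the entropy per unit scale. Terms acting on one side only contribute nothing.

In the remaining terms, each factor is $a^\#(g)$ or $e^{i\Phi(g)}$, with $g=1_Ef_{s,x}$ and $E=A$ or $A^c$. Using $|e^{it}-1|\le|t|$ and (3.2) with $n=1$, we find in both cases
$$\Delta_s\le C\big(\|a(g)\Psi_s\|+\|g\|_2\big)\le C\big(e^{-ds/2}\|g\|_1+\|g\|_2\big).$$
Let $w(y)$ be the probability density proportional to $(1+|y|)^{-3d-2}$, and put
$$w_E(s,x)=\int_Ed^dy\,e^{-ds}w\big(e^{-s}(y-x)\big)\le1.$$
Then $\Delta_s\le C\sup(|f|/w)\sqrt{w_E}$. The second moment of $\sup(|f|/w)$ under $\nu$ is finite, so
$$S(A)\le C\int_0^\infty ds\int d^dx\,e^{-ds}\sqrt{w_A\,w_{A^c}}.\tag{3.5}$$

The ball of radius $\operatorname{dist}(x,\partial A)$ about $x$ lies on one side of the boundary. Therefore
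$$\min(w_A,w_{A^c})\le C\big(1+e^{-s}\operatorname{dist}(x,\partial A)\big)^{-2d-2}.$$
By (2.5), the $x$-integral in (3.5) is at most $C\,\mathrm{cov}_A(e^s)$. We use this for $e^s\le R$.

For $e^s>R$, fix $x_0\in A$. Then
$$w_A\le C(Re^{-s})^d\big(1+e^{-s}|x-x_0|\big)^{-3d-2},$$
so the $x$-integral is at most $C(Re^{-s})^{d/2}$. Integrating over $s$ gives $C\,\mathcal N(A)$. ∎

**Short distances.** Below the cutoff length the entropy has a universal form. Define the $N\times N$ connected density matrix
$$G_{\sigma\sigma'}=\langle a^\dagger_{\sigma'}(x_0)a_\sigma(x_0)\rangle-\langle a^\dagger_{\sigma'}(x_0)\rangle\langle a_\sigma(x_0)\rangle .$$

**Theorem 3.** *Let $A$ have volume $v$ and lie in a cube of side $\ell$ containing $x_0$. In every cMERA state, as $\ell\to0$,*
$$S(A)=\operatorname{tr}\big[vG\,(1-\log vG)\big]+O\big(\ell^{\,d+1/2}\log(1/\ell)\big).\tag{3.6}$$

The proof, in Appendix C, uses only (3.2). For Gaussian states, (3.6) agrees at leading order with the estimates in Appendix D of [4], which were obtained by truncating the Taylor series of the correlators. For non-Gaussian states it shows that higher correlators affect only the error term.

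### 3.4 Large fields

Some restriction on the growth of a bosonic entangler is necessary. Consider two species, with fields $\phi$ and $\zeta$, and let $\pi$ be conjugate to $\phi$. For a positive Gaussian $f$ and $\lambda>0$, take
$$k_{s,x}=\tfrac\lambda2\,\zeta(f_{s,x})^{2q}\,\{\phi(f_{s,x}),\pi(f_{s,x})\}.$$

**Proposition 4.** *Fix $T>0$, $\chi\ne0$ and a nonzero test function $g\ge0$. If $q=2$, then $\langle\phi(g)^2\rangle=\infty$ for every $\lambda>0$. If $q=1$, the same holds for all sufficiently large $\lambda$.*

*Proof.* The field $\zeta$ commutes with every $K_s$. In $\Omega$ it is white noise with covariance $\frac12\langle f,f'\rangle$. For almost every realization of $\zeta$ the circuit is a regulated Gaussian circuit for $\phi$, so the full circuit is a well-defined unitary. It maps $\phi(g)$ to $\phi(u_\zeta g)$, where $u_\zeta$ is the ordered exponential of
$$\lambda\int d^dx\,e^{-ds}\chi(x)\,\zeta(f_{s,x})^{2q}\,|f_{s,x}\rangle\langle f_{s,x}| .$$
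On the compact range of $(s,x)$, all overlaps of the $f_{s,x}$ with each other and with $g$ exceed some $\delta>0$. By Wick's theorem, the mean of a product of $n$ factors $\zeta(f_{s,x})^{2q}$ is at least $(2qn-1)!!\,(\delta/2)^{qn}$. All terms of the Dyson series are positive, so
$$\mathbb E\langle g,u_\zeta g\rangle\ge\delta\sum_{n\ge1}\frac{(c\lambda)^n}{n!}(2qn-1)!!$$
for some $c>0$. Since $(2qn-1)!!\ge(n!)^q$, the series diverges in the stated cases. To conclude, note that
$$\langle\phi(g)^2\rangle=\tfrac12\mathbb E\|u_\zeta g\|_2^2\ge\frac{(\mathbb E\langle g,u_\zeta g\rangle)^2}{2\|g\|_2^2}.\qquad∎$$

## 4 Interacting fermionic cMERA

### 4.1 Fermionic framework

Smeared fermion fields are bounded, with $\Phi(f)^2=\|f\|_2^2$, so no large-field cutoff is needed. We take
$$k_{s,x}=\sum_\xi c_\xi(s,x)\,\Phi(f^{\xi,1}_{s,x})\cdots\Phi(f^{\xi,m_\xi}_{s,x})+\text{h.c.}\tag{4.1}$$
The degrees $m_\xi$ are even and at most $M$. We require
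$$\sum_\xi\sup|c_\xi|\prod_i\|f^{\xi,i}\|<\infty$$
for every Schwartz seminorm $\|\cdot\|$. There is no smallness condition on any term.

An expansion in Hermite functions shows that (4.1) includes every even polynomial entangler whose kernels are Schwartz functions of the coordinate differences. The Dirac entanglers of [3, 4] are examples, since their momentum-space kernels are proportional to $|k|^{2j}\,\vec\gamma\cdot\vec k\,e^{-k^2}$. In a regulated circuit $K_s$ is bounded and the state has even parity.

### 4.2 Correlation functions

**Theorem 5.** *Theorems 1 and 3 hold for every entangler (4.1).*

*Proof.* Eq. (3.3) holds up to signs, with graded commutators. Each commutator with $a(g_i)$ replaces one factor $\Phi(f_{t,x})$ by $\langle g_i,f_{t,x}\rangle$, and the remaining factors are bounded. Hence (2.2) and (2.3) give $\|D_t(I)\|\le C_{|I|}e^{-|I|dt/2}$ for every nonempty $I$. This yields (3.4) directly, with $\kappa=0$. Appendix C applies to both statistics. ∎

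### 4.3 Entanglement entropy

**Upper bound.** For fermions we can control the whole tail of the entanglement spectrum.

**Theorem 6.** *For every $\alpha>0$, every cMERA state with entangler (4.1) satisfies $S_\alpha(A)\le C_\alpha\,\mathcal N(A)$ for every region $A$.*

*Proof.* Since $S_\alpha$ decreases with $\alpha$, we may take $p=2\alpha<1$. Divide the evolution into steps $[s,s+\tau]$, with $\tau\le1$ to be fixed below. In each step we rewrite the entangler, exactly, as a lattice Hamiltonian adapted to the scale and to $A$.

Tile space by cubes $Q$ of side $e^s$ and centre $x_Q$. On each piece $E=Q\cap A$ or $E=Q\setminus A$ of positive measure, take the orthonormal polynomial basis $e_0,e_1,\dots$ of Appendix A. Tensoring with a basis of $\mathbb C^N\simeq\mathbb R^{2N}$ gives real orthonormal modes $e_\mu$, labelled by $\mu=(Q,E,j,\sigma)$. Each Majorana operator $\gamma_\mu=\Phi(e_\mu)$ belongs either to $A$ or to $A^c$.

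By (A.1), for every $r$ and every $t\in[s,s+\tau]$,
$$|\langle e_\mu,f_{t,x}\rangle|\le C_r\|f\|_{(r)}\,u_\mu\big(1+e^{-s}|x-x_Q|\big)^{-2r},\qquad u_\mu=\Big(\frac{|E|}{|Q|}\Big)^{1/2}(1+j)^{-r},$$
where $\|\cdot\|_{(r)}$ is a Schwartz seminorm. We expand each field of (4.1) in these modes, sum over $\xi$ and integrate over $x$. The result is
$$K_t=\sum_Zh_Z(t)\,\Gamma_Z .$$
Here $Z=(\mu_1,\dots,\mu_m)$ runs over tuples of even length at most $M$. The operator $\Gamma_Z$ is $\gamma_{\mu_1}\cdots\gamma_{\mu_m}$ times a phase that makes it Hermitian, and $h_Z$ is real. For $r>d$,
$$\bar h_Z:=\sup_t|h_Z(t)|\le C_r\,(1+\ell_Z)^{-r}\prod_iu_{\mu_i},\tag{4.2}$$
where $e^s\ell_Z$ is the largest distance between the centres of the cubes in $Z$. Also $\sum_Z\bar h_Z<\infty$, because $\chi$ has compact support.

Choose $r$ with $rp>Md+1$. Given one cube of $Z$, there are at most $C(1+\ell)^{d(M-1)}$ choices of the others with $\ell_Z\le\ell$. The sums over the labels $j$ converge. Hence
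$$\sum_{Z\ni\mu}\bar h_Z^{\,p}\le J\tag{4.3}$$
for every $\mu$, with $J$ independent of $s$, $A$ and the regulators.

Call $Z$ *crossing* if it has modes in both $A$ and $A^c$. If a crossing $Z$ has a mode in $Q\cap A$, then a segment joining this piece to a piece in $A^c$ meets $\partial A$. So $\ell_Z\ge e^{-s}\operatorname{dist}(x_Q,\partial A)-2\sqrt d$, and the same counting gives
$$\sum_{Z\text{ crossing}}\bar h_Z^{\,p}\le C\sum_Q\Big(\frac{|Q\cap A|}{|Q|}\Big)^{p/2}\big(1+e^{-s}\operatorname{dist}(x_Q,\partial A)\big)^{-d-1}.\tag{4.4}$$
By (2.5), this is at most $C\,\mathrm{cov}_A(e^s)$. When $e^s>R$, at most $2^d$ cubes meet $A$, and it is at most $C(Re^{-s})^{pd/2}$.

Now fix $\tau$ so that $4eMJ\tau^p\le1$. By Lemma 9 in Appendix B, each step increases $\log\operatorname{Tr}\rho_A^\alpha$ by at most a constant times (4.4). This quantity vanishes in $\Omega$. Summing over the steps gives $C_\alpha\,\mathcal N(A)$. ∎

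**Infinite volume.** The same representation shows that $\chi$ can be removed at any coupling. Related constructions of continuum dynamics appear in [12, 13]. Use (4.3) with $p=1$, and expand the Heisenberg evolution of $\gamma_\mu$ over one step in nested commutators. The $n$-th term is bounded by
$$\frac{(2J\tau)^n}{n!}\prod_{k=0}^{n-1}(1+kM)\le(2MJ\tau)^n.$$
For small $\tau$ the series converges uniformly in $\chi$. Each term converges as $\chi\to1$ pointwise, by dominated convergence. Composing finitely many steps gives a unique infinite-volume state at every depth. If the couplings do not depend on $x$, this state is translation invariant, and so are its limit points as $T\to\infty$.

**Lower bound.** The smoothness of the correlators also forces entanglement across every boundary.

**Theorem 7.** *Let $A$ be a ball of radius $R\ge1$. If a fermionic cMERA state has density $\sum_\sigma\langle a_\sigma^\dagger(x)a_\sigma(x)\rangle\ge n_0>0$ on $\partial A$, then $S(A)\ge cR^{d-1}$, where $c>0$ depends only on $n_0$ and the entangler. In particular, for $d\ge2$, every translation-invariant cMERA state other than $\Omega$ satisfies*
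$$cR^{d-1}\le S_\alpha(A)\le C_\alpha R^{d-1},\qquad0<\alpha\le1.$$

*Proof.* Lemma 10 in Appendix B states that
$$S(A)\ge\sum_{\sigma,\sigma'}\int_Ad^dx\int_{A^c}d^dy\,\Big(|\langle a_\sigma^\dagger(x)a_{\sigma'}(y)\rangle|^2+|\langle a_\sigma(x)a_{\sigma'}(y)\rangle|^2\Big).\tag{4.5}$$
By Theorem 5 the correlators are uniformly Lipschitz. Hence there is a $\delta\in(0,1]$ such that the summed integrand is at least $n_0^2/4N$ whenever $x$ and $y$ lie within $\delta$ of the same boundary point. Such pairs in $A\times A^c$ have measure at least a constant times $\delta^{d+1}R^{d-1}$. This proves the first claim. A translation-invariant state with zero density is $\Omega$, so the second claim follows from Theorem 6 and monotonicity in $\alpha$. ∎

In $d=1$, (4.5) gives $S\ge c\log R$ at large $R$ whenever a two-point function has a $1/|x-y|$ tail. The Dirac cMERA has such a tail [4], so the logarithm in (2.4) cannot be improved.

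## 5 Conclusions and discussion

The UV cutoff observed in [4] does not depend on Gaussianity. For the entanglers (3.1) and (4.1), at arbitrary interaction strength, the normal-ordered correlators are smooth and the entropy is bounded by the same count as in the lattice MERA. The proofs also supply the bound on entropy production per unit scale that was conjectured in [3]. For fermions the area law holds at every positive Rényi order. Gapped lattice ground states in high dimensions need not have this property [14]. For bosons, Proposition 4 shows that the expectation of [4] cannot extend to all polynomial entanglers.

Several questions remain open. Our bounds hold for every limit point as $T\to\infty$, but we have not shown that a non-Gaussian circuit has only one. We determine the order of growth of the entropy at large $R$, but not its coefficient. Our smoothness assumption excludes sharp momentum cutoffs and the non-smooth kernel of the magic cMERA [15]. Finally, the results concern the ansatz itself, and do not say how well it approximates the ground state of a given interacting theory.

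## A Polynomial modes and limit states

Let $E$ be a subset of positive measure of a cube $Q$ of side $\ell$. Apply the Gram–Schmidt procedure in $L^2(E)$ to the monomials, ordered by degree. This gives a real orthonormal basis $e_0,e_1,\dots$ with $e_0$ constant. For $j\ge1$, the function $e_j$ is orthogonal to all polynomials of degree less than some $q_j\ge c\,j^{1/d}$.

Jackson's theorem on the unit cube (see e.g. [16]) states that a $C^r$ function $F$ is within $C_rq^{-r}\|F\|_{C^r}$, in the uniform norm, of a polynomial of degree less than $q$. Apply it after rescaling $Q$ and subtracting a constant from $F$. Since $\|e_j\|_1\le|E|^{1/2}$, we obtain for $j,r\ge1$
$$|\langle e_0,F\rangle|\le|E|^{1/2}\sup_Q|F|,\qquad|\langle e_j,F\rangle|\le C_r|E|^{1/2}j^{-r/d}\max_{1\le|\beta|\le r}\ell^{|\beta|}\sup_Q|\partial^\beta F|.\tag{A.1}$$
The constant does not depend on $E$.

Let $\hat n_j$ be the total occupation of the $N$ modes with profile $e_j$. For a fixed cube $E=Q$, (A.1) and (3.2) with $r=2d$ give $\langle\hat n_j\rangle\le C_Q(1+j)^{-4}$. The operator $\sum_j(1+j)\hat n_j$ thus has uniformly bounded expectation. It has compact resolvent, so the density matrices $\rho_Q$ lie in a trace-norm compact set. A diagonal argument over growing cubes produces limit points.

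The functionals $S$, $\operatorname{Tr}\rho^\alpha$ for $\alpha<1$, and $\operatorname{Tr}\rho X^\dagger X$ are lower semicontinuous in trace norm. Hence the entropy upper bounds and (3.2) at $s=0$ hold for limit states. Theorems 3 and 7 are deduced from (3.2) for arbitrary mixed states. Here and below, we use standard properties of the entropy [17].

## B Entanglement inequalities

### B.1 Bosonic entangling rate

Entangling rates of bounded product Hamiltonians were determined in [18]. We use a Schmidt-basis calculation of the same kind, in a form valid for unbounded operators.

**Lemma 8.** *For a regulated bosonic circuit, write $K_s=\int(X\otimes Y+\text{h.c.})$, where $\int$ denotes the sums and integrals in (2.1) and (3.1), and $X$ and $Y$ act on $A$ and $A^c$. Then*
$$S(A)\le2\int_0^Tds\int\Delta_s(X)\Delta_s(Y).$$

*Proof.* Let $\eta_\varepsilon(p)=-(p+\varepsilon)\log(p+\varepsilon)+\varepsilon\log\varepsilon$ and $S_\varepsilon=\operatorname{Tr}\eta_\varepsilon(\rho_A)$. The function $\eta_\varepsilon$ is analytic near $[0,1]$ and vanishes at $0$. Since $\rho_A$ is $C^1$ in trace norm,
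$$\partial_sS_\varepsilon=2\operatorname{Re}\langle\eta_\varepsilon'(\rho_A)\Psi_s,\,iK_s\Psi_s\rangle .$$
Write $\Psi_s=\sum_i\sqrt{p_i}\,u_i\otimes v_i$ with $p_i>0$. The Schmidt vectors lie in the domain of every power of $\hat n$, because $\Psi_s$ does. Put $X_{ij}=\langle u_i,Xu_j\rangle$ and $Y_{ij}=\langle v_i,Yv_j\rangle$. One term of $K_s$ contributes
$$i\sum_{i\ne j}\sqrt{p_ip_j}\,\big(\eta_\varepsilon'(p_i)-\eta_\varepsilon'(p_j)\big)\big(X_{ij}Y_{ij}+\overline{X_{ji}Y_{ji}}\big)$$
to $\partial_sS_\varepsilon$. The logarithmic mean exceeds the geometric mean, so
$$\sqrt{p_ip_j}\,|\eta_\varepsilon'(p_i)-\eta_\varepsilon'(p_j)|\le\sqrt{p_ip_j}\,|\log(p_i/p_j)|\le p_i+p_j.$$
By Bessel's inequality, $\sum_{i\ne j}(p_i+p_j)|X_{ij}|^2\le\Delta_s(X)^2$, and likewise for $Y$. The Cauchy–Schwarz inequality then bounds the contribution by $2\Delta_s(X)\Delta_s(Y)$.

Integrate over $s$ and let $\varepsilon\downarrow0$. The initial value $\eta_\varepsilon(1)$ tends to zero, and $S_\varepsilon\uparrow S$ by monotone convergence. ∎

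### B.2 Fermionic Rényi entropies

Let $\|\Psi\|_p^p=\operatorname{Tr}\rho_A^{p/2}$ be the sum of the $p$-th powers of the Schmidt coefficients. For $0<p<1$ it is subadditive in $\Psi$ [19] and lower semicontinuous. It is invariant under product unitaries. After a Jordan–Wigner transformation, every Majorana monomial in modes of $A$ and $A^c$ is such a unitary.

Ref. [10] bounds Rényi entangling rates for $\alpha\ge1/2$. To reach smaller $\alpha$ we use a cluster expansion over a finite step, of the type introduced for thermal states in [20].

**Lemma 9.** *Let $U$ be generated over a time $\tau$ by $\sum_Zh_Z(t)\Gamma_Z$, where the $\Gamma_Z$ are Hermitian even Majorana monomials of degree at most $M$. Assume $\sum_Z\bar h_Z<\infty$, the bound (4.3), and $4eMJ\tau^p\le1$. Then*
$$\|U\Psi\|_p^p\le\exp\Big(4e\sum_{Z\text{ crossing}}(\tau\bar h_Z)^p\Big)\|\Psi\|_p^p .$$

*Proof.* Put $x_Z=\tau\bar h_Z$. The non-crossing terms generate a product unitary $U_0$. Add the crossing terms one at a time, obtaining propagators $U_1,U_2,\dots$ that converge to $U$ in norm. Let $W=U_{k-1}^\dagger U_k$, and let $Z_0$ be the term added at stage $k$. It suffices to show that $W$ increases $\|\cdot\|_p^p$ by a factor of at most $1+4e\,x_{Z_0}^p$.

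Expand both Dyson series, and collect the contributions in which each $Z$ occurs $n_Z$ times in total. The $\Gamma_Z$ commute up to signs, so these add up to $w_{\mathbf n}\Gamma^{\mathbf n}$, with $\Gamma^{\mathbf n}$ a single monomial. Summing the time-ordered integrals over all orderings gives
$$|w_{\mathbf n}|\le\prod_Z\frac{(2x_Z)^{n_Z}}{n_Z!}.$$

Call two terms adjacent if they share a mode. Non-adjacent terms commute, because they are even. Suppose the support of $\mathbf n$ has a connected component that does not contain $Z_0$. To compute $w_{\mathbf n}$ we may set all couplings outside the support to zero. The evolution of that component then cancels between $U_{k-1}^\dagger$ and $U_k$, so $w_{\mathbf n}=0$.

The hypothesis implies $(2x_Z)^p\le1/2$. Hence $\sum_{n\ge1}(2x_Z)^{np}\le y_Z:=4x_Z^p$, and
$$\sum_{\mathbf n}|w_{\mathbf n}|^p\le1+\sum_{\mathcal C\ni Z_0}\prod_{Z\in\mathcal C}y_Z,$$
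where $\mathcal C$ runs over finite connected sets of terms.

Let $F_m(Z)$ be the sum of these products over connected sets that contain $Z$ and have at most $m$ elements. Deleting $Z$ from such a set leaves components that each contain a neighbour of $Z$. Therefore
$$F_m(Z)\le y_Z\prod_{Z'\sim Z}\big(1+F_{m-1}(Z')\big).$$
Since $\sum_{Z'\sim Z}y_{Z'}\le4MJ\tau^p\le1/e$, induction on $m$ gives $F_m(Z)\le e\,y_Z$. Thus $\sum_{\mathbf n}|w_{\mathbf n}|^p\le1+4e\,x_{Z_0}^p$, and subadditivity completes the proof. ∎

### B.3 Fermionic lower bound

Quadratic lower bounds of this type are familiar for Gaussian states [21]. The proof below uses the fermionic partial time reversal of [22].

**Lemma 10.** *Every parity-invariant fermionic state satisfies (4.5).*

*Proof.* Choose finitely many orthonormal modes in $A$, and a finite set $B$ of orthonormal modes in $A^c$. By a singular value decomposition, we can rotate their Majorana operators $\gamma_i$ and $\gamma_i'$ so that $\langle i\gamma_i\gamma_k'\rangle=\lambda_i\delta_{ik}$. The operators $P_i=i\gamma_i\gamma_i'$ commute and square to one.

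Let $\omega=\rho_A\otimes\rho_B$ and $H=\sum_it_iP_i$. The Araki–Lieb inequality and the variational bound on relative entropy give
$$2S(A)\ge D(\rho_{AB}\|\omega)\ge\sum_it_i\lambda_i-\log\langle e^H\rangle_\omega .$$

Reversing the order of products is a positivity-preserving linear map on the Clifford algebra of the $\gamma_i$. It multiplies a monomial of even degree $m$ by $(-1)^{m/2}$. Applying it to the even state $\rho_A$ turns $\omega$ into another product of even states, $\tilde\omega$. In both $\omega$ and $\tilde\omega$, products of an odd number of distinct $P_i$ have zero mean. Therefore
$$\langle e^H\rangle_\omega=\Big\langle\prod_i(\cosh t_i+iP_i\sinh t_i)\Big\rangle_{\tilde\omega}\le\prod_i\sqrt{\cosh2t_i}\le e^{\sum_it_i^2}.$$
Taking $t_i=\lambda_i/2$ gives $S(A)\ge\frac18\sum_i\lambda_i^2$. In terms of the chosen complex modes $a_j$ in $A$ and $a'_k$ in $A^c$,
$$\sum_i\lambda_i^2=8\sum_{j,k}\big(|\langle a_j^\dagger a_k'\rangle|^2+|\langle a_ja_k'\rangle|^2\big).$$
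Letting the two sets of modes increase to complete bases proves (4.5). ∎

## C Entropy scaling at short distances

We prove Theorem 3 for both statistics. We may assume $\langle a\rangle=0$ on $A$. For fermions this follows from parity. For bosons we apply a displacement on $A$, which preserves the entropy and the form of the bounds (3.2).

Let $\eta(p)=-p\log p$ and
$$\mathsf h(n)=(1+n)\log(1+n)-n\log n=n+\eta(n)+O(n^2).$$
A distribution on the non-negative integers with mean $n$ has entropy at most $\mathsf h(n)$. By measuring in an occupation basis, we see that the entropy of any set of modes is at most the sum of $\mathsf h$ over their mean occupations.

**Non-constant modes.** Use the basis of Appendix A with $E=A$. By (A.1) and (3.2), $\langle\hat n_j\rangle\le C\ell^{d+2}j^{-4}$ for $j\ge1$. These modes together have entropy $O(\ell^{d+2}\log(1/\ell))$. By subadditivity and the Araki–Lieb inequality, it suffices to compute the entropy of the state $\rho_0$ of the $N$ constant modes.

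**Constant modes.** By smoothness, their one-particle density matrix is $vG+O(v\ell)$. Choose modes $a_\sigma$ that diagonalize it, with occupations $n_\sigma=O(v)$. Then
$$S(\rho_0)\le\sum_\sigma\big(n_\sigma+\eta(n_\sigma)\big)+O(v^2).\tag{C.1}$$

For the reverse inequality, let $\hat n_0$ be the particle number in these modes. Since $\|e_0\|_1=v^{1/2}$, Eq. (3.2) gives $\langle\hat n_0(\hat n_0-1)\rangle=O(v^2)$. Compress $\rho_0$ to the subspace $\hat n_0\le1$. Its vacuum entry is $1-\sum_\sigma n_\sigma+O(v^2)$, and its one-particle block is $\operatorname{diag}(n_\sigma)+O(v^2)$.

Because $\langle a_\sigma\rangle=0$, each entry between the vacuum and a one-particle state has the same modulus as $\langle1_{\hat n_0\ge1}\,a_\sigma\,1_{\hat n_0\ge2}\rangle$. By the Cauchy–Schwarz inequality this is $O(v^{3/2})$. The eigenvalues of the compression are therefore within $O(v^{3/2})$ of
$$1-\sum_\sigma n_\sigma,\quad n_1,\ \dots,\ n_N .$$

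By the min–max principle, the $N+1$ largest eigenvalues of $\rho_0$ dominate those of the compression. The listed numbers sum to one, and so do all the eigenvalues of $\rho_0$. Hence these $N+1$ eigenvalues are also within $O(v^{3/2})$ of the listed numbers. Keeping only their contribution, and using $|\eta(p)-\eta(q)|\le\eta(|p-q|)$ for $|p-q|\le1/2$, we obtain
$$S(\rho_0)\ge\sum_\sigma\big(n_\sigma+\eta(n_\sigma)\big)-O\big(v^{3/2}\log(1/v)\big).\tag{C.2}$$

Finally, replacing the $n_\sigma$ by the eigenvalues of $vG$ costs $O(\ell^{d+1}\log(1/\ell))$. Since $v\le\ell^d$, Eqs. (C.1) and (C.2) give (3.6). ∎
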